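\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\ez}{\hat{\mathbf z}}
\begin{document}

\title{A SURFACE LAW FOR THE JAMMING OF FRICTIONAL GRAINS \\ AT A WIDE SILO OUTLET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The discharge of a silo is commonly described as a random sampling of grain configurations that ends when one of them blocks the outlet. The fraction $F$ of blocking configurations is believed to obey a volume law, $\ln(1/F)\propto R^d$, where $R$ is the outlet width in grain diameters and $d$ is the dimension. We prove upper and lower bounds on $F$ in a version of this model that includes excluded volume, correlations, Coulomb friction, force and torque balance, and rigidity. There is no critical outlet size, and the volume law fails for wide outlets. For spheres with any nonzero friction, $\ln(1/F)$ is at most of order $R^2$, and this order is exact when contacts in the flow are sparse. For disks with ordinary friction, $\ln(1/F)$ is asymptotic to $R\ln R$, with coefficient one regardless of density, load and friction. The logarithm disappears at high friction.
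\end{abstract}

\maketitle

Grains that flow like a liquid can suddenly lock into a structure that bears weight. This is one of the simplest instances of jamming \cite{liu}, and the structure is usually regarded as fragile, able to carry only the load under which it was formed \cite{cates}. At the outlet of a silo the basic question is how rare such events become as the outlet is widened. Zuriguel, Pugnaloni, Garcimart\'{\i}n and Maza \cite{zuriguel03} found that the number $s$ of grains discharged between two jams is exponentially distributed. They described it by one-dimensional percolation with a passage probability $p_R$, where $R$ is the ratio of outlet to grain diameter. They took $p_R$ from the data, which could not decide whether it reaches one at a finite $R$. Later measurements were fitted both by a divergence at a critical size \cite{zuriguel05} and by the volume law $\ln\langle s\rangle\propto R^d$ in $d$ dimensions \cite{to05,janda,thomas}. Thomas and Durian \cite{thomas} proposed that the flow samples configurations until it meets one of a fraction $F$ that clog. They obtained the volume law by supposing that about $R^d$ grains must independently be well placed. Tampier \emph{et al.} \cite{tampier} have recently supported that number with two-dimensional simulations and with a constraint count, according to which grains that are free to roll need about $R$ layers to become rigid. Other models assign a probability to the arch alone, using geometric rules \cite{to01,janda,garcimartin,zhang}, and an exponent proportional to the outlet area has been proposed for suspensions \cite{marin}. To our knowledge, the growth of $\ln(1/F)$ has not been derived from the equations of equilibrium. We derive it here.

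We consider identical disks ($d=2$) or spheres ($d=3$) of unit diameter above a flat floor. A center is written $\bx=(X,Z)$, where $X$ is the horizontal position and $Z=0$ for a grain lying on the floor. The outlet is $|X|<R/2$, and we observe the window $\Omega=\{|X|\le R,\ 0\le Z\le R\}$. Centers are never closer than $1-\delta$, where $0<\delta\le1/10$ is a fixed tolerance, and two grains touch if their distance is at most $1$. A contact transmits a force, applied at the midpoint of the centers, and no couple, so rolling is free. The force of grain $i$ on grain $j$ is either zero or makes an angle of at most $\varphi=\arctan\mu$ with $\bx_j-\bx_i$. As in the force network ensemble for stiff grains \cite{snoeijer}, forces are not tied to overlaps. Grains of the bottom layer beside the outlet ($|X|\ge R/2$, $Z\le1$) are \emph{abutments}: they are held by the floor and the stagnant zone. Every other grain bears at its center a downward load $w(X)$, which stands for its weight and its share of the overburden. The function $w$ is arbitrary, with $1\le w\le\bar w$.

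A set of grains is a \emph{clog} if it is balanced, rigid and spanning. It is \emph{balanced} if contact forces among its members cancel the force and the torque on each member other than the abutments. It is \emph{rigid} if, with the abutments fixed, every nonzero infinitesimal motion produces a relative velocity at some force-bearing contact. For $d=3$ it is \emph{spanning} if every vertical line through the outlet passes within distance $1$ of one of its centers. For $d=2$ it is spanning if its forces make a chain of distinct grains $\bx_0,\dots,\bx_n$ an \emph{arch}, which means three things. First, $X_0\le-R/2$ and $X_n\ge R/2$, and the interior grains of the chain lie over the outlet. Second, each grain pushes the next with a positive horizontal thrust. Third, all other contact forces on an interior grain $k$ come from its upper side, the sector swept counterclockwise from $\bx_{k+1}$ to $\bx_{k-1}$. An arch need not be convex, and a clog may have any thickness.

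A sample of the flow is a random finite set $\omega\subset\Omega$ of centers. Its probability density $P(\omega)$ is normalized by $\int P\,d\omega=1$, where $\int d\omega=\sum_m\frac1{m!}\int d\bx_1\cdots d\bx_m$. Our statistical assumption is that there are constants $0<a_-\le a_+$ such that
\begin{equation}
a_-P(\omega)\le P(\omega\cup\{\bx\})\le a_+P(\omega)
\label{hyp}
\end{equation}
whenever $\omega\cup\{\bx\}$ respects the minimum distance. Grains need not be independent. The hard-sphere ensemble satisfies Eq.~(\ref{hyp}) at every activity, and it still does if bounded external fields and bounded finite-range interactions are added. We call $F$ the probability that a sample contains a clog.

The results are the following. They hold for all sufficiently large $R$, and $c$ and $C$ denote positive constants that depend only on $\delta,\mu,a_\pm,\bar w$ and may change from line to line. For spheres with any $\mu>0$,
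\begin{equation}
cR^2\le\ln(1/F)\le CR^2 .
\label{res3}
\end{equation}
For disks with $0<\sin\varphi<(1-\delta)/2$, a range that becomes $0<\mu<1/\sqrt3\simeq0.58$ as $\delta\to0$,
\begin{equation}
R\ln R-CR\le\ln(1/F)\le R\ln R+\tfrac32R\ln\ln R+CR .
\label{res2}
\end{equation}
For disks with $\mu>\sqrt3$,
\begin{equation}
cR\le\ln(1/F)\le CR .
\label{res1}
\end{equation}
The left inequalities in Eqs.~(\ref{res3}) and (\ref{res1}) assume that contacts are sparse, namely $a_+\delta\le1/40$. The other four inequalities need no such condition, and the right one in Eq.~(\ref{res2}) holds for every $\mu>0$. Hence, at every density and every nonzero friction, $F>0$ and $\ln(1/F)=o(R^d)$.

These bounds carry over to the avalanches. Suppose that the flow presents a new sample each time $L$ grains have left, with $1\le L\le R^d$, and stops at the first clog. Successive samples may be correlated, provided that each obeys Eq.~(\ref{hyp}) given the preceding ones. Let $F_-\le F_+$ be the bounds on $F$ just stated, and let $J(R,N)$ be the probability that $s\le N$. Multiplying conditional probabilities gives
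\begin{equation}
(1-F_+)^j\le1-J(R,N)\le(1-F_-)^j,\qquad j=\lfloor N/L\rfloor+1 .
\label{J}
\end{equation}
For independent, identically distributed samples one recovers the law of Ref.~\cite{zuriguel03} for groups of $L$ grains, with $p_R=1-F<1$. In all cases $J\to1$ as $N\to\infty$, so there is no critical size. Moreover $L(1/F_+-1)\le\langle s\rangle\le L/F_-$, so $\ln\langle s\rangle$ also satisfies Eqs.~(\ref{res3})--(\ref{res1}). Finally, let $R_0(N)$ be a large outlet size at which $J=1/2$. Equation (\ref{J}) gives $1/(2F_+)\le j\le(\ln2)/F_-$. Under the conditions of Eqs.~(\ref{res3}) and (\ref{res2}), respectively, it follows that
\begin{equation}
c\sqrt{\ln N}\le R_0\le C\sqrt{\ln N},\qquad R_0=\bigl(1+o(1)\bigr)\frac{\ln N}{\ln\ln N}.
\end{equation}
Thus $R_0(N)$, whose saturation was left open in Ref.~\cite{zuriguel03}, grows without bound.

To prove the results we first turn probabilities into volumes, by a standard argument for Gibbs measures. Let $\mathcal A$ be a set, of volume $|\mathcal A|$, of ordered $m$-tuples $\xi$ in $\Omega$ that respect the minimum distance. The mean number of these tuples in a sample is $E(\mathcal A)=\int_{\mathcal A}d\xi\int d\omega\,P(\omega\cup\xi)$, and it satisfies
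\begin{equation}
\bigl(a_-e^{-5a_+}\bigr)^m|\mathcal A|\le E(\mathcal A)\le a_+^m|\mathcal A| .
\label{vol}
\end{equation}
The upper bound is Eq.~(\ref{hyp}) applied $m$ times. For the lower bound, let $U$ be the union of the balls of radius $1$ around the points of $\xi$, so that $|U|\le5m$. If $\omega$ has no center in $U$, then $P(\omega\cup\xi)\ge a_-^mP(\omega)$. Summing over the number $i$ of centers in $U$ gives $1\le\mathrm{Prob}(U\text{ empty})\sum_i(a_+|U|)^i/i!$. Hence $U$ is empty with probability at least $e^{-5a_+m}$, and Eq.~(\ref{vol}) follows. The probability of finding a tuple of $\mathcal A$ is at most $E(\mathcal A)$, and it equals $E(\mathcal A)$ if no sample can contain two of them.

We begin with the left inequality in Eq.~(\ref{res2}), which rests on a purely mechanical property of arches. Let $\bb_k=\bx_k-\bx_{k-1}$. Write the force of grain $k-1$ on grain $k$ as $T_k\bt_k$, with $T_k>0$, $\bt_k=(\cos\psi_k,\sin\psi_k)$ and $|\psi_k|<\pi/2$. The scalar $\sigma_k=\bt_k\times\bb_k$ measures the misalignment of bond and force, and $|\sigma_k|\le1$. We claim that, if $\sin\varphi<(1-\delta)/2$, every arch satisfies
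\begin{equation}
\psi_1>\psi_2>\dots>\psi_n,\qquad\sum_{k=1}^{n-1}|\sigma_k+\sigma_{k+1}|\le K ,
\label{shape}
\end{equation}
where $K$ depends only on $\mu$ and $\delta$. It does not depend on the length of the arch, on the loads, or on the grains above.

Seen from a grain, two of its neighbors are at least an angle $\gamma=2\arcsin[(1-\delta)/2]$ apart; by the law of cosines the extreme triangle has sides $1$, $1$, $1-\delta$. By assumption $\eta=\gamma-2\varphi>0$. Let $\theta_k$ be the direction of $\bb_k$, chosen with $|\theta_k-\psi_k|\le\varphi$. The angle $\theta_k+\pi-\theta_{k+1}$ lies in $(-2\varphi,2\pi+2\varphi)$ and is at least $\gamma$ away from any multiple of $2\pi$, so it lies in $[\gamma,2\pi-\gamma]$. The upper neighbors of grain $k$ therefore have directions in $[\theta_{k+1}+\gamma,\theta_k+\pi-\gamma]$. The forces $\bg_i$ that grain $k$ exerts on them have directions in $[\psi_{k+1}+\eta,\psi_k+\pi-\eta]$. With $G=\sum_i|\bg_i|$, the balance of forces and the balance of torques about $\bx_k$ give
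\begin{gather}
T_k\bt_k=T_{k+1}\bt_{k+1}+w\ez+\sum_i\bg_i ,\label{force}\\
|T_k\sigma_k+T_{k+1}\sigma_{k+1}|\le G .\label{torque}
\end{gather}
The vectors $\bt_{k+1}$, $\bg_i$, $\ez$ and $-\bt_k$ all point into the sector $[\psi_{k+1},\psi_k+\pi]$, and $\ez$ points into its interior. Equation (\ref{force}) is impossible unless this sector is wider than $\pi$. Hence $\Delta_k=\psi_k-\psi_{k+1}>0$, which is the first claim, and $\sum_k\Delta_k<\pi$.

For the second claim put $\kappa=1/\sin(\eta/2)$ and $\Delta_*=\min\{\eta/2,1/(2\kappa+2)\}$. Consider a grain with $\psi_{k+1}\le0$ and $\Delta_k\le\Delta_*$. Each $\bg_i$ makes an angle between $\eta/2$ and $\pi-\eta/2$ with $\bt_{k+1}$, measured counterclockwise. The component of Eq.~(\ref{force}) normal to $\bt_{k+1}$ thus gives $T_k\sin\Delta_k\ge w\cos\psi_{k+1}+G/\kappa$, whence $G\le\kappa\Delta_kT_k$. The parallel component gives
\[
T_{k+1}\ge T_k\cos\Delta_k-w\sin\psi_{k+1}-G\ge T_k\,[1-(\kappa+1)\Delta_k],
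\]
so that $T_k/T_{k+1}\le1+2(\kappa+1)\Delta_k\le2$. Let $r=\min\{1,T_k/T_{k+1}\}$. Equation (\ref{torque}) now reads $\sigma_{k+1}=-r\sigma_k+u$ with $|u|\le(4\kappa+2)\Delta_k$. Then $|\sigma_k+\sigma_{k+1}|\le(1-r)|\sigma_k|+|u|$ and $r|\sigma_k|\ge|\sigma_{k+1}|-|u|$, and therefore
\begin{equation}
|\sigma_k+\sigma_{k+1}|\le|\sigma_k|-|\sigma_{k+1}|+K'\Delta_k ,
\label{tele}
\end{equation}
with $K'=\max\{8\kappa+4,3/\Delta_*\}$. If $\Delta_k>\Delta_*$, Eq.~(\ref{tele}) holds trivially. The indices with $\psi_{k+1}\le0$ are consecutive, so the sum of Eq.~(\ref{tele}) over them telescopes and is at most $1+\pi K'$. The remaining indices have $\psi_k>0$. They are covered by the same argument applied to the mirror image of the arch, which reverses the order of the grains and the signs of $\psi$ and $\sigma$. This proves Eq.~(\ref{shape}) with $K=2+2\pi K'$.

A frictional arch is thus a convex curve plus a zigzag whose amplitude $(-1)^k\sigma_k$ has bounded total variation. For bonds of unit length $\theta_k=\psi_k+\arcsin\sigma_k$ with $|\sigma_k|\le1/2$, so $\sum_k|\theta_{k+2}-\theta_k|$ is bounded independently of $n$. This is a rigorous counterpart of the empirical rule $\theta_k>\theta_{k+2}$ \cite{garcimartin,zhang}, which replaces the frictionless convexity condition $\theta_k>\theta_{k+1}$ of To, Lai and Pak \cite{to01}.

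We can now count arches. Round the sequences $\psi_k$ and $(-1)^k\sigma_k$ down to multiples of $1/n$. In units of $1/n$, each rounded sequence has $O(n)$ possible initial values, and by Eq.~(\ref{shape}) its integer increments have absolute values that add up to at most $Cn$. There are at most $2^n\binom{Cn+n}{n}$ such lists of increments, so the number of pairs of rounded sequences is at most $C^n$. Given the rounded values $\tilde\bt_k$ and $\tilde\sigma_k$, each bond obeys $|\tilde\bt_k\times\bb_k-\tilde\sigma_k|\le2/n$ and $|\bb_k|\le1$, which confines it to an area of at most $8/n$. Arches of $n$ bonds therefore occupy a volume of at most $|\Omega|(C/n)^n$. Since $n\ge R$, Eq.~(\ref{vol}) yields
\[
F\le a_+|\Omega|\sum_{n\ge R}(Ca_+/n)^n\le e^{-R\ln R+CR}.
\]

For the right inequality in Eq.~(\ref{res2}) we build clogs of two layers: a shallow chain $\bx_0,\dots,\bx_n$, and one \emph{rider} resting on each pair of consecutive chain grains. Set
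\[
\epsilon=(\ln R)^{-1/2},\qquad n=\left\lceil\frac{R+1/2}{1-2\epsilon^2}\right\rceil,\qquad H=\frac{4\bar wn}{\epsilon}.
\]
The horizontal coordinates are chosen first. Take $X_0\in[-R/2-1/2,-R/2]$ and $X_k-X_{k-1}\in[1-2\epsilon^2,1-\epsilon^2]$, so that $X_n\ge R/2$, and put rider $k$ within $\delta/20$ of $(X_{k-1}+X_k)/2$. Divide the load of each rider between its two supports by the lever rule, and call $W_k$ the resulting total load on chain grain $k$. The $W_k$ depend only on horizontal coordinates. Define the line of thrust \cite{heyman} as the polygon with vertices $(X_k,Z_k^*)$, with $Z_0^*=Z_n^*=1/2$, whose slopes $\chi_k$ obey $H(\chi_k-\chi_{k+1})=W_k$. It is concave, and $|\chi_k|\le\sum_iW_i/H\le\epsilon/2$. Now choose the heights of the chain as
\[
Z_k=Z_k^*+\zeta_k,\qquad|\zeta_k|\le\nu/H,
\]
where $\nu$ is a small constant fixed below. Choose the height of rider $k$ within $\delta/20$ of $(Z_{k-1}+Z_k)/2+[(1-\delta/2)^2-1/4]^{1/2}$. For large $R$ all these grains lie in $\Omega$. The chain bonds have slopes of at most $\epsilon$ and lengths in $[1-2\epsilon^2,1]$. Each rider touches its two supports, all distances exceed $1-\delta$, and both ends of the chain are abutments.

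Every such configuration is balanced. Let rider $k$ first press on its supports with the two normal forces that carry its load. Their magnitudes are bounded above and below by positive constants. They equal the two vertical lever-rule shares plus $-\beta_k\bb_k$ on grain $k-1$ and $+\beta_k\bb_k$ on grain $k$, with $\beta_k$ bounded. At the same two contacts add the forces $-\tau_k\bb_k$ and $+\tau_k\bb_k$. The line joining these contacts is parallel to $\bb_k$, so the rider remains balanced. The added forces exert torques $M_k=\tau_kA_k$ on grain $k-1$ and $-M_k$ on grain $k$ about their centers, where $A_k\ge1/3$ is the area of the triangle of centers. Finally, let grain $k-1$ push grain $k$ with the force $H(1,\chi_k)-(\beta_k+\tau_k)\bb_k$. The forces on each interior chain grain then cancel by the definition of $\chi_k$. Since $\bb_k\times(1,\chi_k)=\zeta_{k-1}-\zeta_k$, the torques on grain $k$ cancel if
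\begin{equation}
\tfrac12H(\zeta_{k+1}-\zeta_{k-1})+M_{k+1}-M_k=0 .
\end{equation}
This is solved by $M_k=-H(\zeta_{k-1}+\zeta_k)/2$, which gives $|\tau_k|\le3\nu$. For any $\mu>0$ we can fix $\nu$ so small that the rider forces lie strictly inside their friction cones. The chain forces also do for large $R$, because they make angles $O(1/H)$ with their bonds.

The part of the chain that crosses the outlet is an arch. The structure is rigid, because three disks pinned to one another at three noncollinear points move as one body, and consecutive triangles share a disk. A sample contains at most one of these structures, since each grain is confined, given its predecessors, to a set of diameter less than $1-\delta$. Integrating over the heights and then over the horizontal coordinates, we find that they occupy the volume
\[
|\mathcal A|=\tfrac12\,\epsilon^{2n}(\delta/10)^{2n}(2\nu/H)^{n+1}.
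\]
Equation (\ref{vol}) with $m=2n+1$ gives $\ln(1/F)\le n\ln n+3n\ln(1/\epsilon)+Cn$. As $n=R+O(R/\ln R)$, this completes the proof of Eq.~(\ref{res2}).

The logarithm arises because each grain of the arch must be placed to within about $1/R$. To remove it we need clogs that tolerate a fixed error in every position. We obtain them by combining the idea of a flat arch \cite{heyman} with that of force closure in robotic grasping \cite{murray}. Consider an infinite, horizontally periodic layer of grains with heights in $(0,1)$ and distances greater than $1-\delta$, connected by a periodic set of bonds shorter than $1$. Assume two properties:
\begin{itemize}
\item[(i)] There is a periodic \emph{prestress}, that is, a set of forces on all the bonds, strictly inside the friction cones, that balances every grain in the absence of load.
\item[(ii)] Every bond belongs to a \emph{cell}, that is, a finite cluster whose only infinitesimal motions without relative velocity at its bonds are those of a rigid body.
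\end{itemize}
Choose the cells periodically, let $D-2$ bound their diameters, and keep the grains with $|X|\le R/2+D$. We claim that there is a $\rho>0$, independent of $R$, such that this set remains rigid and can be balanced under \emph{any} load when each grain is displaced arbitrarily by at most $\rho$.

In a cell, the linear map from contact forces to the forces and torques on the grains is the transpose of the map from motions to relative contact velocities \cite{calladine}. By (ii), its range consists of all loads with zero total force and moment. Equivalently, its matrix has full row rank once the equations of one grain are omitted. This property survives small displacements, with a bounded right inverse. The bound is uniform because there are finitely many types of cell.

Now displace the grains and keep the forces of (i). The forces on each grain over the outlet still add up to zero. If a contact carrying the force $\mathbf f$ moves by $\mathbf u$, where $|\mathbf u|\le\rho$, the moments on its two grains about a fixed origin change by $\mathbf u\times\mathbf f$ and $-\mathbf u\times\mathbf f$. This pair of couples has zero resultant, so it can be cancelled by contact forces of size at most $C\rho$ in the cell of that bond. Do this for every bond with at least one end over the outlet. Each contact lies in a bounded number of cells, so its total correction is at most $C\rho$. For small $\rho$ we obtain a prestress of the displaced set that is still strictly inside the cones and balances every grain but the abutments.

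Next, join any grain to an abutment by a path of bonds, stopping at the first abutment. Consecutive grains of the path share a cell and must move together, so the set is rigid. A load on one grain of the path, together with the opposite load on the next, has zero resultant and can be cancelled within their cell. Any load is thereby passed along the path to the abutment. The forces needed may violate the friction condition, but adding a large multiple of the prestress brings all of them inside the cones. This proves the claim. If the displaced set is spanning, Eq.~(\ref{vol}), with $\mathcal A$ a product of $m\le CR^{d-1}$ balls of radius $\rho$, gives
\begin{equation}
F\ge\exp(-CR^{d-1}).
\label{surface}
\end{equation}

It remains to exhibit the layers. For disks, take two adjacent rows of a triangular lattice of spacing $\ell=1-\delta/2$, the lower one at height $1/20$. Across every bond let the left grain push the right one with a unit horizontal force. The four forces on a grain form two collinear opposite pairs. They make angles of $0$ or $60^\circ$ with the bonds, so (i) holds if $\mu>\sqrt3$. The triangles are cells, and the lower row provides the arch. This gives the right inequality in Eq.~(\ref{res1}).

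For spheres a single dimpled layer works at any friction. Take a horizontal triangular lattice of spacing $\ell$ at height $1/2$. Raise the sites of a triangular sublattice of spacing $2\ell$, which we call \emph{hubs}, by $h\ell$, where $h=\min\{\mu,\delta\}/2$. Nearest neighbors remain closer than $1$, and they define the bonds. Along each lattice line the heights are constant or alternate, so the contact points lie on a horizontal straight line. A unit compression along each such line balances every grain. It makes an angle of at most $\arctan h<\varphi$ with the bonds, which proves (i). For small $\rho$ the layer is spanning, since its holes are too small to let a grain through.

To prove (ii), use $\ell$ as the unit of length and consider a \emph{wheel}: a hub at $h\ez$ and its six neighbors at the vertices $\be_j$ of a regular hexagon, with $j$ taken modulo $6$. Put $\br_j=\be_j-h\ez$. The contacts are at $\bp_j=(\be_j+h\ez)/2$ and $\bq_j=(\be_j+\be_{j+1})/2$. In the frame of the hub the $\bp_j$ are at rest. The point $\bq_j$ moves with both sphere $j$ and sphere $j+1$. Its velocity $\bv_j$ is therefore perpendicular to $\bq_j-\bp_j=\br_{j+1}/2$ and to $\bq_j-\bp_{j+1}=\br_j/2$, so $\bv_j=\lambda_j\,\br_j\times\br_{j+1}$. The points $\bq_{j-1}$ and $\bq_j$ both move with sphere $j$ and keep their distance, so
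\begin{equation}
0=(\bv_j-\bv_{j-1})\cdot(\br_{j+1}-\br_{j-1})=-(\lambda_j+\lambda_{j-1})\det(\br_{j-1},\br_j,\br_{j+1}).
\end{equation}
The determinant is nonzero because $h\ne0$, and hence $\lambda_j=(-1)^j\lambda$. The velocities of the three noncollinear contacts of sphere $j$ then fix its angular velocity as $2\lambda_j\br_j$. A wheel thus has a single internal motion, in which the rim spheres spin like bevel gears. Adjacent rim spheres have relative angular velocity $\pm2\lambda(\br_j+\br_{j+1})$.

Now take three hubs that form a triangle of side $2$. The three spheres at the midpoints of its sides touch one another, and each pair of them is adjacent on the rim of one of the three wheels. Their relative angular velocities, taken cyclically, add up to zero:
\begin{equation}
\sum_{i=1}^3\pm\lambda^{(i)}\bigl(\sqrt3\,\mathbf n_i-2h\ez\bigr)=0 .
\end{equation}
Here $\lambda^{(i)}$ is the amplitude in wheel $i$, and $\mathbf n_i$ is the horizontal unit vector from hub $i$ toward the center of the triangle. The $\mathbf n_i$ are $120^\circ$ apart and $h\neq0$, so the three vectors in parentheses are linearly independent. All three amplitudes vanish: the gears lock each other. Each wheel then moves as one body, and since the wheels share spheres their union is a cell. Every bond is a spoke or a rim bond of some wheel, so (ii) holds. Equation (\ref{surface}) now gives the right inequality in Eq.~(\ref{res3}).

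The left inequalities in Eqs.~(\ref{res3}) and (\ref{res1}) follow from counting contact clusters. The positions at which a grain touches a given one fill a volume of at most $v=4\pi\delta$, and the condition $a_+\delta\le1/40$ makes $q=ea_+v$ less than one. For disks, Eq.~(\ref{vol}) gives at once $F\le a_+|\Omega|\sum_{n\ge R}(a_+v)^n\le e^{-cR}$. For spheres, a clog must cover the disk $|X|\le R/4$ with disks of radius $1$, so it has at least $R^2/16$ grains with $|X|\le R/4+1$. Each contact cluster of the clog contains an abutment, since otherwise its total load would be unbalanced. A cluster that contains one of those central grains therefore has at least $R/4$ members. The sample thus contains disjoint connected sets of sizes $k_1,\dots,k_j\ge R/4$ with $\sum_ik_i\ge R^2/16$. There are $k^{k-2}$ trees on $k$ labeled points, so connected $k$-tuples occupy a volume of at most $|\Omega|k^{k-2}v^{k-1}$. We apply Eq.~(\ref{vol}), divide by the $j!\prod_ik_i!$ orderings, and use $k!\ge(k/e)^k$ to obtain
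\[
F\le\sum_{j\ge1}\frac1{j!}\sum_{k_1,\dots,k_j}\prod_{i=1}^j\frac{|\Omega|}{v}q^{k_i}
\le q^{R^2/32}\exp\Bigl(\frac{|\Omega|}{v}\sum_{k\ge R/4}q^{k/2}\Bigr).
\]
The last factor tends to one as $R\to\infty$, and all the bounds are proved.

The constructions show why the volume law fails in this model. The count of Ref.~\cite{tampier} supposes that the grains above the arch add, on average, no more constraints than degrees of freedom. A rider adds four constraints and three degrees of freedom. A complete row of riders is atypical, but it costs only a constant factor per grain, so for wide outlets it is far more likely than any event of probability $e^{-cR^2}$. Nor does fragility require the grains above to cooperate, since the dimpled layer carries any load. The conclusion is also insensitive to kinetic factors of the measured form \cite{zhang}: if a clog of $m$ grains stops the flow only with probability at least $c^m$, nothing changes but the constants. In the analogy with glasses, where $1/R$ plays the part of a temperature $T$ \cite{zuriguel03}, Eq.~(\ref{res3}) is a law of the type $\exp(C/T^2)$, faster than Arrhenius but with no divergence at positive temperature.

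In summary, we have shown that the sampling model with frictional statics has no critical outlet size, and that $\ln\langle s\rangle$ grows with exponent $d-1$ instead of $d$. For disks with ordinary friction, the balance of forces and torques adds a logarithm and fixes the leading term $R\ln R$ exactly. These are theorems about a model. Equation (\ref{hyp}) is assumed and not derived from the dynamics, the abutments never yield, and the grains neither crush nor buckle elastically. The results are also asymptotic, so they do not contradict fits made on outlets a few grains wide. Indeed, the local exponent of $R\ln R$ is $1+1/\ln R$, which lies between $1.6$ and $2.5$ for $2\le R\le5$, although our bounds do not control that range. The size at which the surface law sets in, and the friction between $1/\sqrt3$ and $\sqrt3$ at which disks lose the logarithm, remain to be determined.

\end{document}
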